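\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}

\title{Biclique immersions in graphs with independence number 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botler, Jim\'enez, Lintzmayer, Pastine, Quiroz, and Sambinelli conjectured that every graph $G$ contains an immersion of every complete bipartite graph on $\chi(G)$ vertices, and they proved this for independence number~2. We prove it for independence number~3. More generally, a graph $G$ with independence number at most~3 contains an immersion of every triangle-free graph on $\chi(G)$ vertices, in which all paths have odd length. For larger independence number we obtain partial results.
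\end{abstract}

\maketitle

\section{Introduction}

Which graphs on $k$ vertices must appear in every graph with chromatic number $k$? Hadwiger conjectured that all of them appear as minors, but a recent preprint~\cite{OpenAI} gives counterexamples with independence number~2. For immersions the question is open.

An \emph{immersion} of $H$ in $G$ consists of an injection $f\colon V(H)\to V(G)$ and edge-disjoint paths, one joining $f(u)$ to $f(v)$ for each $uv\in E(H)$. The vertices $f(u)$ are its \emph{branch vertices}. It is \emph{strong} if no branch vertex is an internal vertex of a path, and \emph{totally odd} if every path has odd length. Immersions are not assumed to be strong unless we say so.

\begin{conjecture}[Lescure and Meyniel \cite{LM}; Abu-Khzam and Langston \cite{AL}]\label{conj:LM}
Every graph $G$ contains an immersion of $K_{\chi(G)}$.
\end{conjecture}

This is known for $\chi(G)\le 7$~\cite{LM,DKMO}. Gauthier, Le, and Wollan~\cite{GLW} showed that chromatic number at least $3.54t+4$ forces an immersion of $K_t$. Botler \textit{et al.}~\cite{BJLPQS} proposed a weakening of Conjecture~\ref{conj:LM} that gives up some of the edges but none of the vertices.

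\begin{conjecture}[Botler \textit{et al.} \cite{BJLPQS}]\label{conj:bic}
For every graph $G$ and every $\ell$ with $1\le\ell<\chi(G)$, there is an immersion of $K_{\ell,\chi(G)-\ell}$ in $G$.
\end{conjecture}

They proved it for $\ell\le2$ and, as their main result, for graphs with independence number~2. Chen and Deng~\cite{CD} gave a shorter proof of the latter. Dahlke~\cite{Dahlke} then proved Conjecture~\ref{conj:LM} for independence number~2, and Deng and Wu~\cite{DW} made the immersion strong. Totally odd immersions in this class were studied by Echeverr\'ia and McDonald~\cite{EM}.

With independence number~2, a coloring is a matching in the complement, and both conjectures reduce to graphs on $2\chi(G)-1$ vertices. This description is lost for independence number $\alpha\ge3$. There the clique immersions of Bustamante, Quiroz, Stein, and Zamora~\cite{BQSZ} are smaller by a constant factor even than $n/\alpha$, where $n$ is the number of vertices (see also~\cite{Bus}). Our main result is exact for $\alpha=3$, and it is in terms of the chromatic number.

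\begin{theorem}\label{thm:main}
Let $G$ be a graph with independence number at most~3, and let $1\le\ell<\chi(G)$. Then $G$ contains a totally odd immersion of $K_{\ell,\chi(G)-\ell}$.
\end{theorem}

In particular, an $n$-vertex graph with independence number~3 contains every complete bipartite graph on $\lceil n/3\rceil$ vertices as an immersion. Three disjoint cliques of nearly equal size show that this order is best possible.

We prove more than Theorem~\ref{thm:main}. Call a graph $H$ \emph{light} if every nonempty induced subgraph $F$ of $H$ satisfies $\delta(F)\le\alpha(F)+1$. Triangle-free graphs are light, because their neighborhoods are independent. So are the graphs obtained from them by adding one vertex with arbitrary neighbors, such as the complete tripartite graphs $K_{1,s,t}$.

\begin{theorem}\label{thm:light}
Every graph $G$ with independence number at most~3 contains a totally odd immersion of every light graph on at most $\chi(G)$ vertices.
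\end{theorem}

The proof is self-contained apart from Menger's theorem. Its main ingredient holds for every independence number. We write $K^*_{s,t}$ for the join of a clique of size $s$ and an independent set of size $t$.

\begin{theorem}\label{thm:clique}
Let $G$ be a $k$-critical graph and let $Q$ be a clique of $G$. If some vertex of $Q$ has exactly $\mu\le k-1$ neighbors outside $Q$, then $G$ contains a totally odd strong immersion of $K^*_{k-\mu,\mu}$.
\end{theorem}

We do not settle Conjecture~\ref{conj:bic} for independence number~4 or more. In that range we prove its consequence for the number of vertices, up to an additive term.

\begin{theorem}\label{thm:large}
Let $r\ge3$ and $d\ge1$, and let $H$ be a light $d$-degenerate graph on $k\ge1$ vertices. Every graph with independence number at most $r$ and more than
\[ r(k-1)+(r-3)(d-1) \]
vertices contains a totally odd immersion of $H$.
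\end{theorem}

This applies to $K_{\ell,k-\ell}$ with $d=\ell$. Conjecture~\ref{conj:bic} predicts that more than $r(k-1)$ vertices suffice.

Section~\ref{sec:prelim} fixes notation and proves a lemma on fans. Section~\ref{sec:main} proves Theorems~\ref{thm:main}, \ref{thm:light}, and~\ref{thm:clique}. Section~\ref{sec:evidence} proves Theorem~\ref{thm:large} and extends Theorem~\ref{thm:light} to a class with unbounded independence number. Section~\ref{sec:fans} gives a related result for all graphs and a question.

\section{Preliminaries and notation}\label{sec:prelim}

Graphs are finite and simple. We write $\alpha(G)$ for the independence number, $\delta(G)$ for the minimum degree, and $[n]=\{1,\dots,n\}$. For a vertex set $X$, let $N(X)$ be the set of vertices with a neighbor in $X$, and let $N[X]=X\cup N(X)$. A graph $G$ is \emph{$k$-critical} if $\chi(G)=k$ and $\chi(G-v)<k$ for every vertex $v$. For $k\ge1$, every graph with chromatic number at least $k$ has a $k$-critical induced subgraph.

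In a properly colored graph, an \emph{$(i,j)$-component} is a component of the subgraph induced by the vertices colored $i$ or $j$. Exchanging these two colors on such a component keeps the coloring proper.

Let $I$ be an independent set. For $J\subseteq I$, put
\[ M_I(J)=N(J)\cap N(I\setminus J). \]
Note that $M_I(J)=M_I(I\setminus J)$. For $z\in I$ and $A\subseteq V(G)\setminus I$, an \emph{$I$-fan} from $z$ to $A$ is a family of edge-disjoint paths, one from $z$ to each vertex of $A$, all of whose edges have an end in $I$. These paths alternate between $I$ and its complement, so they have odd length. They use no edge of $G-I$.

The first step of the proof in~\cite{BJLPQS} builds such a fan from two non-adjacent vertices with many common neighbors. The next lemma extends that idea to independent sets of any size.

\begin{lemma}\label{lem:fan}
Let $I$ be an independent set of $G$, let $z\in I$, and let $A\subseteq N(I)$. Suppose that
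\[ |M_I(J)|\ge|A\cap N(I\setminus J)| \]
for every $J$ with $z\in J\subsetneq I$. Then there is an $I$-fan from $z$ to $A$.
\end{lemma}

\begin{proof}
Form a graph $F$ from $G$ by keeping only the edges with an end in $I$ and adding a new vertex $t$ adjacent to every vertex of $A$. By Menger's theorem, it suffices to show that at least $|A|$ edges of $F$ leave every set $X$ with $z\in X$ and $t\notin X$. Indeed, $|A|$ edge-disjoint paths from $z$ to $t$ then exist, and deleting $t$ from them gives the fan.

Fix such a set $X$ and put $J=X\cap I$. The inequality in the hypothesis holds for $J$, since both sides are zero when $J=I$. A vertex of $M_I(J)$ has a neighbor in $J$ and one in $I\setminus J$. A vertex of $A\setminus N(I\setminus J)$ has a neighbor in $J$ and is adjacent to $t$. So each vertex of these two disjoint sets has a neighbor on each side of the cut, and is therefore an end of an edge of the cut.

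Every edge of $F$ has exactly one end in $V(G)\setminus I$, so these edges are distinct. Their number is at least
\[ |M_I(J)|+|A|-|A\cap N(I\setminus J)|\ge|A|. \qedhere\]
\end{proof}

\begin{corollary}\label{cor:add}
Let $I$ be a nonempty maximal independent set of $G$, and let $h$ be a vertex of a graph $H$ with degree at most $d$. Suppose that $|M_I(J)|\ge d$ for every nonempty proper subset $J$ of $I$. If $G-I$ contains a totally odd immersion of $H-h$, then $G$ contains a totally odd immersion of $H$.
\end{corollary}

\begin{proof}
Let $A$ be the set of branch vertices that represent the neighbors of $h$. Then $|A|\le d$, and $A\subseteq N(I)$ because $I$ is maximal. Take any $z\in I$ as the branch vertex for $h$, and add the $I$-fan from $z$ to $A$ given by Lemma~\ref{lem:fan}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Bicliques are light, so it is enough to prove Theorem~\ref{thm:light}. We delete a maximum independent set, apply induction, and try to add the last branch vertex with Corollary~\ref{cor:add}. If this fails, we find a vertex whose neighborhood is nearly a clique, and Theorem~\ref{thm:clique} supplies the whole immersion.

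\subsection{Neighborhoods that are nearly cliques}

Kempe chains around a vertex of a critical graph are a standard source of immersions~\cite{AL,GLW}, and an extremal choice of coloring is used in~\cite{BJLPQS} for the case $\ell=2$. The difficulty is that a color may appear several times in the neighborhood, so that its chains end at different vertices. We avoid this by moving repetitions onto colors of the clique, where no chains are needed.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $z\in Q$ be the given vertex and let $M=N(z)\setminus Q$, so $|M|=\mu$. The graph $G-z$ has a proper coloring with colors in $[k-1]$. In every such coloring all $k-1$ colors appear on $N(z)$, since otherwise it would extend to $G$.

Given such a coloring, call a color \emph{old} if it appears on $Q\setminus\{z\}$, and \emph{new} otherwise. Choose the coloring so that as many vertices of $M$ as possible have old colors.

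There are $|Q|-1$ old colors and $p=k-|Q|$ new ones. For each old color $i$, let $u_i$ be the vertex of $Q\setminus\{z\}$ colored $i$. Each new color $j$ appears on $M$; fix a vertex $y_j\in M$ colored $j$. At most $\mu-p$ old colors appear on $M$, so at least
\[ (|Q|-1)-(\mu-p)=k-1-\mu \]
old colors do not. Let $L$ be a set of exactly $k-1-\mu$ such colors.

\begin{claim}\label{cl:chain}
For every $i\in L$ and every new color $j$, the vertices $u_i$ and $y_j$ lie in the same $(i,j)$-component of $G-z$.
\end{claim}

\begin{proof}
Suppose that the $(i,j)$-component $C$ containing $y_j$ misses $u_i$. As $j$ is new, $u_i$ is the only vertex of $Q\setminus\{z\}$ colored $i$ or $j$. Hence $C$ is disjoint from $Q$, and exchanging $i$ and $j$ on $C$ does not change the set of old colors.

As $i\in L$, every vertex of $M\cap C$ is colored $j$. After the exchange all these vertices, among them $y_j$, have the old color $i$. No other vertex of $M$ changes color. This contradicts the choice of the coloring.
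\end{proof}

Now put
\[ A=\{z\}\cup\{u_i: i\in L\},\qquad B=(Q\setminus A)\cup\{y_j: j\text{ is new}\}. \]
Then $|A|=k-\mu$ and $|A\cup B|=|Q|+p=k$. Join each vertex of $A$ to each other vertex of $Q$ by the edge between them, and join $z$ to each $y_j$ by the edge $zy_j$. For $i\in L$ and new $j$, join $u_i$ to $y_j$ by a path $P_{ij}$ in the component given by Claim~\ref{cl:chain}.

Every edge of $P_{ij}$ has one end colored $i$ and the other colored $j$. So these paths are pairwise edge-disjoint. They also avoid the single edges chosen above, each of which contains $z$ or has two ends with old colors. The ends of $P_{ij}$ have different colors, so its length is odd. Finally, the vertices of $(A\cup B)\setminus\{z\}$ have distinct colors, so $P_{ij}$ meets $A\cup B$ only in its ends. This is a totally odd strong immersion of $K^*_{k-\mu,\mu}$, with clique $A$.
\end{proof}

\subsection{Deleting a maximum independent set}

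We state the inductive step without any restriction on the independence number.

\begin{lemma}\label{lem:step}
Let $G$ be a $k$-critical graph with $k\ge2$, and let $I$ be a maximum independent set of $G$. Let $H$ be a light graph on $k$ vertices, and let $h$ be a vertex of minimum degree $d$ in $H$. Suppose that $G-I$ contains a totally odd immersion of $H-h$, but $G$ contains no totally odd immersion of $H$. Then
\begin{enumerate}
\item[(i)] $|M_I(\{z\})|\ge d$ for every $z\in I$; and
\item[(ii)] there is $J\subseteq I$ with $|J|\ge2$, $|I\setminus J|\ge2$, and $|M_I(J)|<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in I$, and put $\mu=|M_I(\{z\})|$ and $Q=N[z]\setminus M_I(\{z\})$. No vertex of $Q$ has a neighbor in $I\setminus\{z\}$. If two vertices of $Q$ were non-adjacent, they would form with $I\setminus\{z\}$ an independent set larger than $I$. Hence $Q$ is a clique, and $z$ has exactly $\mu$ neighbors outside it.

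Suppose that $\mu\le d-1$. Then $\mu\le k-2$, and Theorem~\ref{thm:clique} gives a totally odd immersion of $K^*_{k-\mu,\mu}$ in $G$. Since $H$ is light, $\alpha(H)\ge d-1\ge\mu$. So $H$ is isomorphic to a subgraph of $K^*_{k-\mu,\mu}$, a contradiction. This proves~(i).

By Corollary~\ref{cor:add}, some nonempty proper subset $J$ of $I$ has $|M_I(J)|<d$. By~(i) and the equality $M_I(J)=M_I(I\setminus J)$, neither $J$ nor $I\setminus J$ is a single vertex. This proves~(ii).
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
We use induction on $k=|V(H)|$, where $H$ is light. The case $k\le1$ is trivial, so let $k\ge2$, and let $G$ satisfy $\alpha(G)\le3$ and $\chi(G)\ge k$. Passing to an induced subgraph, we may assume that $G$ is $k$-critical.

Let $I$ be a maximum independent set of $G$, and let $h$ be a vertex of minimum degree in $H$. We have $\chi(G-I)\ge k-1$ and $\alpha(G-I)\le3$, and $H-h$ is light. By induction, $G-I$ contains a totally odd immersion of $H-h$. If $G$ contained no totally odd immersion of $H$, then Lemma~\ref{lem:step}(ii) would give $|I|\ge4$, a contradiction.
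\end{proof}

\section{Further evidence for Conjecture~\ref{conj:bic}}\label{sec:evidence}

Lemma~\ref{lem:step} applies beyond independence number~3. Let $P_3+2K_1$ denote the disjoint union of a path on three vertices and two isolated vertices. It has independence number~4, so the next statement contains Theorem~\ref{thm:light}.

\begin{proposition}\label{prop:free}
Every graph $G$ with no induced $P_3+2K_1$ contains a totally odd immersion of every light graph on at most $\chi(G)$ vertices.
\end{proposition}

\begin{proof}
The class is closed under taking induced subgraphs, so we can repeat the induction above. It remains to rule out the conclusion of Lemma~\ref{lem:step}.

Take $J$ as in~(ii), and let $z\in J$. By~(i), there is a vertex $y\in M_I(\{z\})\setminus M_I(J)$. It is adjacent to $z$ and to another vertex $z'$ of $I$. It has no neighbor in $I\setminus J$, so $z'\in J$. The path $zyz'$ and any two vertices of $I\setminus J$ induce $P_3+2K_1$, a contradiction.
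\end{proof}

For arbitrary graphs, a small set $M_I(J)$ lets us divide the graph into two parts of smaller independence number. The vertices of $M_I(J)$ are lost, which accounts for the additive term in Theorem~\ref{thm:large}.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix $d$. For $r,k\ge1$, let
\[ f(r,k)=r(k-1)+\max\{0,r-3\}(d-1). \]
We show by induction on $r+k$ that every graph $G$ with $\alpha(G)\le r$ and more than $f(r,k)$ vertices contains a totally odd immersion of $H$.

The case $k=1$ is trivial. If $r\le3$, then $\chi(G)\ge|V(G)|/r>k-1$, and Theorem~\ref{thm:light} applies. So let $r\ge4$ and $k\ge2$. Since $f$ is nondecreasing in $r$, we may assume that $G$ has an independent set $I$ of size $r$.

Suppose first that $|M_I(J)|\ge d$ for every nonempty proper subset $J$ of $I$. Let $h$ be a vertex of $H$ with degree at most $d$. The graph $G-I$ has more than $f(r,k)-r=f(r,k-1)$ vertices, so by induction it contains a totally odd immersion of $H-h$. Corollary~\ref{cor:add} completes this case.

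Otherwise, $I$ has a partition into nonempty sets $J_1$ and $J_2$ with $|M_I(J_1)|\le d-1$. Put $r_i=|J_i|$ and
\[ V_1=V(G)\setminus N[J_2],\qquad V_2=V(G)\setminus N[J_1]. \]
Since $I$ is maximal, $V(G)$ is the disjoint union of $V_1$, $V_2$, and $M_I(J_1)$. An independent set of $G[V_1]$ stays independent when $J_2$ is added, so $\alpha(G[V_1])\le r_1$. Likewise $\alpha(G[V_2])\le r_2$.

As $r_1,r_2\ge1$ and $r_1+r_2=r\ge4$, we have
\[ \max\{0,r_1-3\}+\max\{0,r_2-3\}+1\le r-3. \]
Therefore
\[ |V_1|+|V_2|>f(r,k)-(d-1)\ge f(r_1,k)+f(r_2,k). \]
So $|V_i|>f(r_i,k)$ for some $i$, and induction applies to $G[V_i]$.
\end{proof}

\section{Fans to cliques}\label{sec:fans}

Corollary~\ref{cor:add} needs all the sets $M_I(J)$ to be large. When the fan has to reach a clique, a suitable choice of $I$ removes this hypothesis in every graph. The choice is a maximum adjacency ordering, and the inequality at the center of the proof is the one used for minimum cuts by Nagamochi and Ibaraki~\cite{NI} and, for hypergraphs, by Klimmek and Wagner~\cite{KW}.

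\begin{theorem}\label{thm:ma}
Every nonempty graph $G$ has a maximal independent set $I$ such that, for every clique $A$ of $G-I$, there is an $I$-fan from some vertex of $I$ to $A$.
\end{theorem}

\begin{proof}
Put $U_0=\emptyset$. While $U_{i-1}\ne V(G)$, choose $z_i\notin U_{i-1}$ maximizing $r_i=|N(z_i)\cap U_{i-1}|$, and put $U_i=U_{i-1}\cup N[z_i]$. The chosen vertices form a maximal independent set $I$. Write $I_i=\{z_1,\dots,z_i\}$.

Let $A$ be a nonempty clique of $G-I$, let $t$ be the least index with $A\subseteq U_t$, and choose $v\in A\setminus U_{t-1}$. We check the hypothesis of Lemma~\ref{lem:fan} for $I_t$, $z_t$, and $A$. So let $z_t\in J\subsetneq I_t$, and for $i\le t$ put $M_i=M_{I_i}(J\cap I_i)$. These sets increase with $i$. Also $M_i\subseteq U_{i-1}$, because each vertex of $M_i$ has two neighbors in $I_i$.

Call $i\in\{2,\dots,t\}$ a \emph{switch} if exactly one of $z_{i-1},z_i$ is in $J$. We show by induction that $|M_i|\ge r_i$ when $i=1$ or $i$ is a switch. This is clear for $i=1$. Given a switch $i$, let $h$ be the previous switch, or $h=1$ if there is none. The vertex $z_i$ was available when $z_h$ was chosen, so
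\[ |N(z_i)\cap U_{h-1}|\le r_h\le|M_h|. \]
Every neighbor of $z_i$ in $U_{i-1}\setminus U_{h-1}$ is adjacent to one of $z_h,\dots,z_{i-1}$. These vertices all lie in $J$ if $z_i\notin J$, and all lie outside $J$ if $z_i\in J$. So every such neighbor belongs to $M_i\setminus M_h$, and $r_i\le|M_i|$ follows.

Let $i$ be the last switch. Then $I_t\setminus J\subseteq I_{i-1}$. Moreover, $v\notin U_{i-1}$ and $v$ is adjacent to every other vertex of $A$. By the choice of $z_i$,
\[ |A\cap N(I_t\setminus J)|\le|N(v)\cap U_{i-1}|\le r_i\le|M_i|\le|M_{I_t}(J)|, \]
as required.
\end{proof}

For this set $I$, an immersion of $K_{\ell,m}$ in $G-I$ whose side of size $\ell$ is a clique of $G$ extends to an immersion of $K_{\ell,m+1}$ in $G$. The immersions produced by our induction need not have such a side, so this does not prove Conjecture~\ref{conj:bic}. The remaining obstacle is the partition in Lemma~\ref{lem:step}(ii). It also stands in the way of the following statement, which lies between Conjectures~\ref{conj:LM} and~\ref{conj:bic}.

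\begin{question*}
Does every graph $G$ contain an immersion of every triangle-free graph on $\chi(G)$ vertices?
\end{question*}

\end{document}
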